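\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}

\title[Top cohomology of the mapping class group]{A direct proof that the top cohomology\\ of the mapping class group vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vcd}{vcd}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\begin{abstract}
Church--Farb--Putman and Morita--Sakasai--Suzuki proved that $H^{4g-5}(\Mod_g;\Q)=0$ for $g\geq 2$. We derive this theorem, together with its versions for a marked point and (integrally) for a boundary component, from a single rewriting rule for words. The rule is read off from the fatgraph decomposition of moduli space, and the Steinberg module is not needed.
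\end{abstract}
\maketitle

\section{Introduction}
Fix $g\geq 2$. Write $\Mod_g$, $\Mod_{g,\ast}$ and $\Mod_{g,1}$ for the mapping class groups of an oriented genus $g$ surface that is closed, has one marked point, or has one boundary component. The first of these has the same rational cohomology as the moduli space $\M_g$. By Harer \cite{Ha}, the three groups have virtual cohomological dimensions $4g-5$, $4g-3$ and $4g-2$. This note gives a short proof of the following known theorem.

\begin{theorem}\label{theorem:main}
For every $g\geq 2$ we have $H^{4g-5}(\Mod_g;\Q)=H^{4g-5}(\M_g;\Q)=0$, and also
\[H^{4g-3}(\Mod_{g,\ast};\Q)=0\qquad\text{and}\qquad H^{4g-2}(\Mod_{g,1};\Z)=0.\]
\end{theorem}

Following an announcement by Harer, Theorem~\ref{theorem:main} was proved by Church--Farb--Putman \cite{CFP}. They pass by Bieri--Eckmann duality to the Steinberg module and quote three results of Broaddus \cite{Br}: the module has a presentation by chord diagrams, disconnected diagrams vanish in it, and it is cyclic. They then show that in the coinvariants the generator is killed by both $2$ and $2g+1$. Morita--Sakasai--Suzuki \cite{MSS} obtained the rational statements independently, by computing the stable abelianization of a Lie algebra of symplectic derivations and applying a theorem of Kontsevich.

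The proof below uses none of the results of \cite{Br,CFP,MSS}. Ordinary Poincar\'e duality on the space of fatgraphs shows that $H^{4g-2}(\Mod_{g,1};\Z)$ is generated by words, and gives a rule for shrinking a block of a word to one letter. A one-paragraph induction with this rule, which takes the place of Broaddus's theorems, leaves a single word. Two more applications of the rule turn that word into two terms that cancel.

Several ideas are borrowed. The rule is the lowest differential of the fatgraph complex of Penner and Kontsevich; Godin \cite{Go} used the bordered version of this complex for integral computations in low genus. The plan of reducing to one chain-shaped diagram, discarding disconnected diagrams on the way, is Broaddus's \cite[\S4]{Br}, and a reduction to chain-like standard forms also appears in \cite{MSS}. The contribution here is the way the plan is carried out. We work with the graphs dual to Broaddus's arc systems, where shrinking an entire gap of a word lengthens the chain in one step, and we finish by a direct cancellation.

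\section{Background}
We recall the fatgraph model for $\Mod_{g,1}$ and record what it says in the top degree.

\para{Fatgraphs}
By a \emph{fatgraph} we mean a finite connected graph with one extra unpaired half-edge $t$, the \emph{tail}, and a cyclic order on the half-edges at each vertex. We require that every vertex have valence at least $3$, and that the surface obtained by thickening the graph have genus $g$ and one boundary component. The tail counts towards valence but is not an edge. A fatgraph with $v$ vertices has $2g+v-1$ edges, and a trivalent one has $6g-2$. An automorphism fixes the tail, and is therefore trivial.

If an edge $x$ joins two distinct vertices, with cyclic orders $(xP)$ and $(xQ)$, then contracting $x$ gives a fatgraph in which these vertices merge into one with cyclic order $(QP)$. In other words, $Q$ is substituted for $x$ at the first vertex.

\para{The space of fatgraphs}
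Assigning positive lengths with sum $1$ to the edges of a fatgraph gives an open simplex. Let $N$ be the union of these simplices, one for each isomorphism class, glued by the rule that a non-loop edge is contracted when its length reaches $0$. We use the following classical theorem; for statements with a tail, see \cite[\S3]{BKP} and \cite[Theorem~1.5]{KPT}.

\begin{theorem}[Harer \cite{Ha}, Penner \cite{Pe}]\label{theorem:fatgraph}
The space $N$ is the quotient of an open ball of dimension $6g-3$ by a free and properly discontinuous action of $\Mod_{g,1}$.
\end{theorem}

The manifold $N$ is orientable. Indeed, by Strebel's theorem \cite{St}, the analogous space of graphs without a tail is the moduli space $\M_{g,\ast}$ of pointed Riemann surfaces. Adding a tail amounts to choosing a point on the oriented boundary circle of the thickened graph. So $N$ is an oriented circle bundle over the complex orbifold $\M_{g,\ast}$ (compare \cite[\S2]{Ko}).

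\para{Poincar\'e duality}
The simplices of $N$ and the point at infinity make the one-point compactification $N^+$ a finite CW complex. Its reduced cellular chains are generated by fatgraphs with ordered edges, where reordering multiplies a generator by the sign of the permutation. A face on which a loop has length $0$ lies at infinity, so
\begin{equation}\label{eq:boundary}
\partial(G;e_0,\ldots,e_m)=\sum_{e_i\text{ not a loop}}(-1)^i\,(G/e_i;e_0,\ldots,\widehat{e_i},\ldots,e_m).
\end{equation}
Let $C_j$ denote the group of reduced $j$-chains. Every fatgraph has at least $2g$ edges, so $C_j=0$ for $j<2g-1$. Theorem~\ref{theorem:fatgraph} and Poincar\'e duality now give
\begin{equation}\label{eq:duality}
H^{4g-2}(\Mod_{g,1};\Z)\cong H^{4g-2}(N;\Z)\cong \widetilde H_{2g-1}(N^+;\Z)=C_{2g-1}/\partial C_{2g}.
\end{equation}
Here $C_{2g-1}$ is generated by the fatgraphs with one vertex, and $C_{2g}$ by those with two.

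\para{Words}
Put $n=2g$. Label the edges of a one-vertex fatgraph by the letters $a_1,\ldots,a_n$, and read the labels around the vertex, starting after the tail. The result is a string $W$ in which each letter occurs twice, and it determines the labeled fatgraph. We call the strings that arise in this way \emph{words}. Let $[W]$ be the class in \eqref{eq:duality} of this fatgraph, with its edges in the order $a_1,\ldots,a_n$. These classes generate the group \eqref{eq:duality}, and
\begin{equation}\label{eq:sign}
[\sigma W]=\operatorname{sign}(\sigma)\,[W]\qquad\text{for every permutation $\sigma$ of the letters.}
\end{equation}

\para{Shrinking a block}
Let $B$ be a \emph{block} of $W$, meaning that $W=ABC$ with both $B$ and $AC$ nonempty. Suppose that the letter $x$ occurs exactly once in $B$, say $B=B_1xB_2$. Define $W_x$ by making two simultaneous replacements in $W$:
\[\text{the block $B$ becomes $x$,}\qquad\text{the occurrence of $x$ outside $B$ becomes $B_2\,x\,B_1$.}\]

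\begin{lemma}\label{lemma:shrink}
For any block $B$ of a word $W$, each $W_x$ is a word, and
\[[W]=\sum_x\,[W_x],\]
where $x$ runs over the letters that occur exactly once in $B$.
\end{lemma}

\begin{proof}
If $B$ is a single letter $x$, then $W_x=W$. Otherwise, split the vertex of $W$ into two vertices joined by a new edge $e$, with cyclic orders $(tAeC)$ and $(eB)$. Both have valence at least $3$, so this is a fatgraph $G$. Its non-loop edges are $e$ and the letters occurring exactly once in $B$.

Apply \eqref{eq:boundary} to $(G;e,a_1,\ldots,a_n)$. Contracting $e$ gives $W$. Contracting $x=a_i$ substitutes $B_2eB_1$ for $x$ in $AeC$, which gives $W_x$ once $e$ is renamed $x$. This term carries the sign $(-1)^i$, and moving $e$ to the place of $a_i$ in the ordering contributes $(-1)^{i-1}$. The boundary is therefore $W-\sum_x W_x$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
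It is enough to treat $\Mod_{g,1}$. To see this, let $S_g$ be the closed surface and consider the capping and Birman exact sequences \cite[Chapters~3 and~4]{FM}
\[1\to\Z\to\Mod_{g,1}\to\Mod_{g,\ast}\to1,\qquad 1\to\pi_1(S_g)\to\Mod_{g,\ast}\to\Mod_g\to1.\]
In each, the top rational cohomology of the kernel is $\Q$ with trivial action, in degree $d=1$ or $d=2$ respectively. If $\nu$ is the $\vcd$ of the quotient, the rational Hochschild--Serre spectral sequence has $E_2^{p,q}=0$ for $p>\nu$ or $q>d$. The corner term $E_2^{\nu,d}$ thus survives and is alone in its total degree, so
\[H^{4g-5}(\Mod_g;\Q)\cong H^{4g-3}(\Mod_{g,\ast};\Q)\cong H^{4g-2}(\Mod_{g,1};\Q).\]
The last group is \eqref{eq:duality} tensored with $\Q$. It remains to show that $[W]=0$ for every word $W$.

\para{Reduction to one word}
For $1\leq k\leq n$, set
\[P_k=a_1\,(a_2a_1)(a_3a_2)\cdots(a_ka_{k-1}),\]
where the parentheses are only for legibility. This string contains $a_k$ once and each earlier letter twice. Let $F_k$ be the subgroup generated by the classes of words that begin with $P_k$. Since $P_1=a_1$, it follows from \eqref{eq:sign} that $F_1$ is the whole group.

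We claim that $F_k\subseteq F_{k+1}$ for $k<n$. Write a word beginning with $P_k$ as $W=P_k\,B\,a_k\,C$, so that $B$ and $C$ involve only $a_{k+1},\ldots,a_n$. If $B$ is empty, then $P_ka_k$ is a block in which no letter occurs exactly once, and Lemma~\ref{lemma:shrink} gives $[W]=0$. If $B$ is nonempty, apply Lemma~\ref{lemma:shrink} to $B$. Every resulting word $W_x$ begins with $P_k\,x\,a_k$, which becomes $P_{k+1}$ after a permutation of $a_{k+1},\ldots,a_n$. Hence $[W]\in F_{k+1}$, proving the claim.

\para{The last word}
We now know that $F_n$ is the whole group. A word that begins with $P_n$ must be
\[X=a_1\ \underline{(a_2a_1)(a_3a_2)\cdots(a_na_{n-1})}\ a_n.\]
Only $a_1$ and $a_n$ occur exactly once in the underlined block. So Lemma~\ref{lemma:shrink} gives $[X]=[Y]+[Z]$, where
\begin{align*}
Y=X_{a_1}&=(a_3a_2)(a_4a_3)\cdots(a_na_{n-1})\ \underline{a_1a_2a_1}\ a_n,\\
Z=X_{a_n}&=a_1\ a_na_{n-1}a_n\ (a_2a_1)\cdots(a_{n-1}a_{n-2}).
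\end{align*}
Only $a_2$ occurs exactly once in the underlined block of $Y$. So $[Y]=[Y']$, where
\[Y'=Y_{a_2}=a_3\ a_1a_2a_1\ (a_4a_3)\cdots(a_na_{n-1})\,(a_2a_n).\]
In $Y'$, exchange $a_1$ with $a_2$ and then lower every index by $2$ modulo $n$. The result is $Z$. (For $g=2$, writing only the indices, $X=12132434$, $Y=32431214$, $Y'=31214324$ and $Z=14342132$.) The exchange is odd, and the shift is even because it is a square. Thus $[Z]=-[Y']$ by \eqref{eq:sign}, and
\[[X]=[Y']+[Z]=0.\]
Therefore $F_n=0$, and Theorem~\ref{theorem:main} follows.\qed

\end{document}
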